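# Exact convergence rates for Gaussian location–scale mixtures with Markov stick-breaking weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard Bayesian nonparametric density estimator is a Gaussian mixture in which each component has its own mean and covariance, drawn from the conjugate normal–inverse-Wishart distribution. Much work, including the recent introduction of Markov stick-breaking processes, aims to improve it through the weights. The available upper bounds on its convergence rate are slower than the minimax rate, and it has been an open question whether this loss is real. We prove that it is, and that no law for the weights removes it. For $\beta$-Hölder densities on $\mathbb R^d$, every such mixture has worst-case error at least $n^{-\beta/(2\beta+d+2)}$, up to logarithms. This is the minimax rate in two more dimensions. Dirichlet, Pitman–Yor, Geometric, and Beta and lazy Markov stick-breaking mixtures all attain this exponent. On the line, with the possible exception of the Geometric case, their risk has exact order $(n\log n)^{-\beta/(2\beta+3)}$. Adding one scale parameter shared by all atoms restores the minimax exponent for all of them, adaptively in $\beta$.

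## 1 Introduction

### 1.1 Species sampling mixtures

Mixtures driven by discrete random probability measures have been a central tool of Bayesian density estimation since Lo (1984). The version used in most applications goes back to Escobar and West (1995) and Müller et al. (1996). The observations $\mathbf y=(y_1,\dots,y_n)$ in $\mathbb R^d$ are modelled as conditionally iid from

$$f_P=\sum_{j\ge1}w_j\,\varphi(\cdot\mid\mu_j,\Sigma_j),\qquad P=\sum_{j\ge1}w_j\,\delta_{(\mu_j,\Sigma_j)},\tag{1.1}$$

where $\varphi(\cdot\mid\mu,\Sigma)$ is the Gaussian density. Here $P$ is a proper species sampling process (Pitman, 1996). Its weights sum to one, and its atoms are iid from a base measure $P_0$, independently of the weights.

The base measure is usually the conjugate one, and the modelling effort goes into the weights. These are often written as $w_j=v_j\prod_{i<j}(1-v_i)$. Independent length variables $v_j$ give the Dirichlet and Pitman–Yor processes (Ishwaran and James, 2001), and identical ones give the Geometric process (Fuentes-García et al., 2010). Gil-Leyva et al. (2026) let the $v_j$ form a Markov chain. They obtain the Markov stick-breaking processes (MSBp), with two tractable subclasses: the Beta (BMSBp) and the lazy (LMSBp) processes.

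### 1.2 Convergence rates

The theory is well developed for a different model, in which all components share one covariance matrix. With suitable priors, that model attains the minimax rate $n^{-\beta/(2\beta+d)}$ for $\beta$-Hölder densities, up to logarithms (Ghosal and van der Vaart, 2007; Kruijer et al., 2010; Shen et al., 2013; Scricciolo, 2014). Recent results on recovering the mixing measure also concern location mixtures or a shared scale (Ascolani, 2026; Bariletto et al., 2026).

Much less is known for (1.1). Canale and De Blasi (2017) proved consistency for Dirichlet weights. Under further conditions, they obtained upper bounds that are slower than the minimax rate by a power of $n$. Naulet and Rousseau (2017) found a similar loss in regression, and pointed out that the comparison between the two models cannot be settled without a lower bound. To our knowledge, no such bound has been proved.

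### 1.3 Motivation and main contributions

Gil-Leyva et al. (2026) give conditions under which an MSBp has full support. They then compare MSBp mixtures of the form (1.1), with conjugate base measure, by simulating the total variation error of the posterior mean. Markov dependence lowers this error. Two questions follow. How accurate are these estimators, and how much can be gained by choosing the weights well?

We answer both at the level of rates.

1. Whatever the law of the weights, the worst-case error is at least $n^{-\beta/(2\beta+d+2)}$, up to logarithms (Theorem 2.1). For twice differentiable densities on the line, this is $n^{-2/7}$ in place of the $n^{-2/5}$ of a kernel estimator.
2. A broad class of MSBp mixtures, including the Dirichlet and Pitman–Yor mixtures, attains this exponent. For $d=1$ we find their risk up to constants (Theorem 3.2). The slow rate is typical, and not only a worst case (Theorem 3.3).
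3. A shared random scale restores the minimax exponent and keeps conditional conjugacy (Theorem 4.1).

Several ingredients have precedents. The exponent is the one suggested by the prior mass calculation of Canale and De Blasi (2017). Excluding sets of very small prior mass goes back to Barron (1988) and Ghosal et al. (2000), and Castillo (2008) used it to bound rates from below. Correcting the mixing density to reach a high order of approximation is the idea of Kruijer et al. (2010) and Shen et al. (2013). Our count of sign changes adapts an argument of Kalai et al. (2010). Packing small weights into prescribed cells is related to the support argument of Bissiri and Ongaro (2014).

### 1.4 Organization of the paper

Section 2 sets up the model and gives the lower bound for arbitrary weights. Section 3 treats Markov stick-breaking weights, and Section 4 the model with a shared scale. Section 5 lists what remains open. Appendix A contains preliminary results, and Appendices B and C contain the proofs.

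## 2 Location–scale mixtures with arbitrary weights

### 2.1 Model, risks and smoothness classes

Under $P_0$, let $\Sigma\sim\mathsf{IW}(\nu_0,\Psi_0)$ and $\mu\mid\Sigma\sim\mathsf N(\mu_0,\Sigma/\lambda_0)$, with fixed hyperparameters. We call (1.1) with this base measure the *conjugate model*. The *scale* of an atom is the square root of the smallest eigenvalue of $\Sigma$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on $d$, on the smoothness class and on the prior, but not on $n$. We use two properties of $P_0$:

$$P_0(\text{scale}\le t)\le Ce^{-c/t^2},\qquad t>0,\tag{2.1}$$

$$\frac{dP_0}{d\mu\,d\Sigma}\ge c\,|\Sigma|^{-(\nu_0+d+2)/2}\exp\{-C(1+|\mu|^2)\operatorname{tr}\Sigma^{-1}\}.\tag{2.2}$$

The first holds because $\operatorname{tr}\Sigma^{-1}$ has an exponential moment. The second is read off the density.

Let $\Pi$ be the prior, $\Pi(\cdot\mid\mathbf y)$ the posterior, and $\hat f_n=\int f_P\,\Pi(dP\mid\mathbf y)$ the posterior mean. When the data are iid from $f$, put

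$$r_n(f)=\mathbb E_f\|\hat f_n-f\|_1,\qquad R_n(f)=\mathbb E_f\int\|f_P-f\|_1\,\Pi(dP\mid\mathbf y).$$

By convexity, $r_n\le R_n$. The $L^1$ distance is twice the total variation distance.

Let $\|\cdot\|_{C^\beta}$ be the Hölder norm on $\mathbb R^d$. It bounds the derivatives up to order $\lceil\beta\rceil-1$, and the Hölder constants, with exponent $\beta-\lceil\beta\rceil+1$, of those of top order. Write $\varphi$ for the standard Gaussian density and $B=[0,1]^d$. We consider two classes of probability densities:

$$\mathcal H^\beta(L)=\{f:\|f\|_{C^\beta}\le L\},\qquad \mathcal F^\beta(L)=\{f=u\varphi:\ u\ge1/L,\ \|u\|_{C^\beta}\le L\}.$$

The benchmark is $n^{-\beta/(2\beta+d)}$. By the classical kernel and hypercube arguments (see Tsybakov, 2009), this is the minimax order in $L^1(B)$ over $\mathcal H^\beta(L)$ for large $L$, and in $L^1(\mathbb R^d)$ over $\mathcal F^\beta(L)$ for $L>1$.

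### 2.2 A lower bound for every law of the weights

Set $\ell_n=\log n$ if $d=1$, and $\ell_n=(\log n)^{3d+6}$ if $d\ge2$.

**Theorem 2.1.** *In the conjugate model, let the weights have any law. For every $\beta>0$ there are $L,c>0$ such that, for all large $n$,*

$$\sup_{f\in\mathcal H^\beta(L)}\mathbb E_f\|\hat f_n-f\|_{L^1(B)}\ \ge\ c\,(n\ell_n)^{-\beta/(2\beta+d+2)}.$$

*The bound holds at a density $f=f_P+u$, where $f_P$ is a realization of the prior, $u$ vanishes outside $B$, and $\|u\|_{C^\beta}\le1$.*

The last sentence shows that the loss does not come from tails or other global features that the prior fails to anticipate. It already occurs at small smooth perturbations of the prior's own draws.

**Remark 2.2.** The proof uses only that the $\Sigma_j$ are iid, independent of the weights, and satisfy (2.1). The means may have any joint law. The theorem therefore covers Gibbs-type priors, normalized random measures and mixtures of finite mixtures. It also allows hyperpriors on $\mu_0$, $\lambda_0$ and the parameters of the weights, as in Escobar and West (1995).

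We describe the mechanism here and give the proof in Appendix B. Let $1/s$ be an even integer. Split $B$ into $K=s^{-d}$ cubic cells $I$ with lower corners $x_I$, and group the cells in adjacent pairs. Let $\xi=(\xi_I)$ be signs that are opposite within each pair. Fix a smooth probability density $\kappa$ supported in $(0,1)^d$ and a small $\eta>0$, and put

$$u_{s,\xi}(x)=\eta s^\beta\sum_I\xi_I\,\kappa\Big(\frac{x-x_I}{s}\Big).\tag{2.3}$$

Then $\int u_{s,\xi}=0$, $\|u_{s,\xi}\|_{C^\beta}\le C\eta$ and $\|u_{s,\xi}\|_2\le C\eta s^\beta$.

To reproduce this pattern, a mixture needs about $K$ atoms of scale about $s$. By (2.1), each costs a factor $e^{-c/s^2}$ of prior probability, however the weights are chosen. On the logarithmic scale the total price is $s^{-d-2}$, while the gain in likelihood is of order $ns^{2\beta}$. So the posterior ignores the pattern when $s^{-d-2}\gg ns^{2\beta}$, although the data determine it as soon as $s^{-d}\ll ns^{2\beta}$.

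Three points need care. First, the usual argument requires a lower bound on the prior mass near the truth, which is unavailable for arbitrary weights. Perturbing a draw from the prior avoids it. Second, the posterior mean could be more accurate than the individual draws. We exclude this with a linear functional that nearly all draws miss in the same direction. Third, the exact logarithm for $d=1$ needs a count of sign changes in place of an entropy bound.

## 3 Markov stick-breaking mixtures

### 3.1 Regular transitions

Let the length variables form a Markov chain with initial law $\pi$ and transition kernels $\psi_j$. Consider the condition that, for some $c,C>0$ and all $j\ge1$ and $v\in(0,1)$,

$$\pi(du)\ge c\,u^C(1-u)^C\,du,\qquad \psi_j(v,du)\ge c\,(1-v)^Cu^C(1-u)^{Cj}\,du.\tag{3.1}$$

This is a quantitative form of the full support condition of Gil-Leyva et al. (2026). We call the weights *regular* if the chain satisfies (3.1), or does so with positive probability under a hyperprior on its parameters.

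We recall their two subclasses. Let the marginals be $\pi_j=\mathsf{Be}(\alpha,\beta_j)$, with $\beta_j=\theta+j\sigma$, $\alpha>0$, $\sigma\ge0$ and $\theta>-\sigma$. Let $\Upsilon_j$ be the increasing map that carries $\pi_j$ to $\pi_{j+1}$. The LMSBp and the BMSBp have, respectively, the kernels

$$\rho\,\delta_{\Upsilon_j(v)}+(1-\rho)\pi_{j+1}\qquad\text{and}\qquad\sum_{z=0}^N\mathsf{Bin}(z\mid N,\Upsilon_j(v))\,\mathsf{Be}(\alpha+z,\beta_{j+1}+N-z).$$

**Proposition 3.1.** *The LMSBp with $\rho<1$ and the BMSBp with any $N$ have regular weights. In particular, so do the Dirichlet and Pitman–Yor processes.*

The Geometric process, with $v_j=v$ for all $j$ and $v$ Beta distributed, is not regular. We treat it separately.

### 3.2 The exact rate

**Theorem 3.2.** *In the conjugate model, let the weights be regular, $\beta>0$ and $L>1$. For all large $n$,*

$$c\,(n\ell_n)^{-\beta/(2\beta+d+2)}\le\sup_{f\in\mathcal F^\beta(L)}r_n(f)\le\sup_{f\in\mathcal F^\beta(L)}R_n(f)\le C\,(n\log n)^{-\beta/(2\beta+d+2)}.$$

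*In particular, for $d=1$ both risks have exact order $(n\log n)^{-\beta/(2\beta+3)}$. For Geometric weights the same inequalities hold with $n/\log n$ in place of $n\log n$ in the upper bound.*

On the line, then, passing from a Dirichlet process to a BMSBp or an LMSBp changes the worst-case risk by at most a constant factor. This is compatible with the moderate gains observed by Gil-Leyva et al. (2026). The Geometric process has only one free parameter in its weights, yet it loses at most a power of $\log n$.

The factor $\log n$ in the rate works in the model's favour. A pattern of wavelength $s$ and polynomially small amplitude can be built from atoms of scale $s\sqrt{\log n}$, which are cheaper under (2.1).

The least favourable density in Theorem 3.2 depends on $n$. The next result shows that the slow rate also holds at fixed densities, along the whole sequence, and that such densities are typical. Let

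$$U=\sum_{l\ge1}l^{-2}\,u_{2^{-l},\,\xi^{(l)}},\tag{3.2}$$

with the signs chosen independently and uniformly for each pair of cells at each level.

**Theorem 3.3.** *In the conjugate model, let the weights be regular or Geometric. Let $f\in\mathcal F^\beta(L)$, and take $\eta$ small enough that $f+U\in\mathcal F^\beta(2L)$. There is a constant $C$ such that, for almost every realization of $f_0=f+U$,*

$$\mathbb E_{f_0}\,\Pi\Big(\|f_P-f_0\|_1\le n^{-\beta/(2\beta+d+2)}(\log n)^{-C}\ \Big|\ \mathbf y\Big)\longrightarrow0.$$

## 4 Mixtures with a shared scale

The loss arises because each atom pays separately for being narrow. This suggests paying once. Let $\tau^{-d}$ have a Gamma distribution, independently of everything else, and replace (1.1) by

$$f_P=\sum_{j\ge1}w_j\,\varphi(\cdot\mid\mu_j,\tau^2\Sigma_j),\qquad(\mu_j,\Sigma_j)\overset{\rm iid}{\sim}P_0.\tag{4.1}$$

Given $\tau$, this is the conjugate model with $(\lambda_0,\Psi_0)$ replaced by $(\tau^2\lambda_0,\tau^2\Psi_0)$. Existing samplers need only one additional scalar update. A hyperprior on the scale was recommended by Richardson and Green (1997), and the hybrid priors of Naulet and Rousseau (2017) share scales between atoms for a related purpose.

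**Theorem 4.1.** *In model (4.1), let the weights be regular or Geometric. For every $\beta>0$ and $L>1$, and all large $n$,*

$$\sup_{f\in\mathcal F^\beta(L)}R_n(f)\le C\,n^{-\beta/(2\beta+d)}(\log n)^{(3d+4)/2}.$$

The prior does not depend on $\beta$, and no condition is placed on the decay of the weights.

## 5 Concluding remarks

For the weights in Section 3, the exponent of the convergence rate is determined by the prior on the scales. It is $\beta/(2\beta+d+2)$ in the conjugate model and $\beta/(2\beta+d)$ with a shared scale.

Some questions remain. For $d\ge2$ our bounds differ by a power of $\log n$. Atoms that are narrow in only some directions may affect that power. We have no upper bound for completely dependent length variables with non-identical marginals, although Theorem 2.1 applies to them. Finally, we have not treated data-dependent hyperparameters, nor compared the constants of different priors.

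## Appendix A Preliminary results

All statements are for large $n$. We write $m_n$ for the marginal law of $\mathbf y$ under the Bayesian model, $\mathrm{KL}$ for the Kullback–Leibler divergence, $h(f,g)=\|\sqrt f-\sqrt g\|_2$, and $\varphi_S=\varphi(\cdot\mid0,S^2I)$.

### A.1 A change of measure

**Lemma A.1.** *Let $\mathcal A$ be a set of pairs $(P,\mathbf y)$ with probability at most $e^{-D}$ under the Bayesian model. Let $Q$ be any law for $\mathbf y$, and $\Delta=\mathrm{KL}(Q\|m_n)+\log2$. Then*

$$\mathbb E_Q\,\Pi(\mathcal A\mid\mathbf y)\le\Delta/D,\qquad Q\{\Pi(\mathcal A\mid\mathbf y)>e^{-D/2}\}\le2\Delta/D.$$

*Proof.* For any two laws and any event $E$, data processing gives $\mathrm{KL}(Q\|Q')\ge Q(E)\log(1/Q'(E))-\log2$.

For the first bound, apply this to the two laws of $(P,\mathbf y)$ obtained by drawing $\mathbf y$ from $Q$ or from $m_n$, and then $P$ from the posterior. Their divergence is $\mathrm{KL}(Q\|m_n)$. For the second, apply it to $Q$, $m_n$ and the stated event. By Markov's inequality, that event has $m_n$-probability at most $e^{-D/2}$. ∎

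### A.2 Concentration of the prior

Let $n^{-2}\le S\le1$ and let $1\le k\le n^2$ be an integer. Call an atom *heavy* if its weight is at least $n^{-4}$, and *narrow* if its scale is at most $S$. Let $\mathcal S=\mathcal S(S,k)$ be the set of $P$ such that:

- at most $k$ heavy atoms are narrow;
- no heavy atom has scale at most $n^{-2}$;
- the narrow atoms that are not heavy have total weight at most $n^{-2}$.

**Lemma A.2.** (i) *Suppose the scales are iid and independent of the weights. Let $p$ and $p_0$ be the probabilities that a scale is at most $S$ and at most $n^{-2}$. If $p\le n^{-8}$, then $\Pi(\mathcal S^c)\le p^{k/2}+n^4p_0+e^{2-n^2}$. In the conjugate model with $S\le1/\log n$, it follows that*

$$\Pi(\mathcal S^c)\le e^{-ck/S^2}+Ce^{-n^2}.\tag{A.1}$$

(ii) *For $1\le\varrho\le\log n$, the set $\{f_P:P\in\mathcal S\}$ is covered by $\mathcal N$ balls of radius $Cn^{-2}$ in $L^1([-\varrho,\varrho]^d)$, where*

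$$\log\mathcal N\le C\{k+(\varrho/S)^d\}(\log n)^{d+1}.$$

*Proof.* (i) Condition on the weights. There are at most $n^4$ heavy atoms. So the first requirement fails with probability at most $(n^4p)^k\le p^{k/2}$, and the second with probability at most $n^4p_0$. Let $Z$ be the total weight in the third. Since $e^x-1\le2x$ on $[0,1]$, we have $\mathbb Ee^{n^4Z}\le e^{2n^4p}\le e^2$. Markov's inequality gives the last term, and (A.1) follows from (2.1).

(ii) Let $g$ be the part of $f_P$ due to the atoms that are not narrow. Its Fourier transform is bounded by $e^{-S^2|t|^2/2}$. The $r$-th absolute moment of a standard Gaussian variable is at most $\sqrt{r!}$. Hence, for unit vectors $e$ and multi-indices $\mathbf a$,

$$\|\partial_e^rg\|_\infty\le S^{-d-r}\sqrt{r!},\qquad\|\partial^{\mathbf a}g\|_\infty\le S^{-d-|\mathbf a|}\sqrt{\mathbf a!}.\tag{A.2}$$

On a cube of diameter $S$, the Taylor polynomial of degree $\lceil\log n\rceil$ therefore approximates $g$ within $n^{-3}$. In the rescaled variable it has $O((\log n)^d)$ coefficients, each bounded by $n^{2d}$. Rounding these to multiples of $n^{-4}$, on each of $O((\varrho/S)^d)$ cubes, gives the second term of the bound.

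Next consider a heavy narrow atom, whose scale exceeds $n^{-2}$. If $C_1$ is large and $\|\Sigma\|\ge n^{C_1}$ or $|\mu|\ge n^{C_1}$, its kernel is at most $n^{-5}$ on $[-\varrho,\varrho]^d$. On the remaining parameter set, $(w,\mu,\Sigma)\mapsto w\varphi(\cdot\mid\mu,\Sigma)$ is Lipschitz in the supremum norm, with constant $n^C$. So each of the at most $k$ such terms can be approximated within $n^{-5}$ by one of $n^C$ functions. The other narrow atoms contribute at most $n^{-2}$ in $L^1$. ∎

### A.3 Sign changes

We use the variation diminishing property of the Gaussian kernel (Karlin, 1968): if $g:\mathbb R\to\mathbb R$ has at most polynomial growth, then $\varphi_S*g$ has no more sign changes than $g$.

**Lemma A.3.** *The sum of a polynomial of degree at most $r$ and a real linear combination of $k$ univariate Gaussian densities has at most $r+2k$ sign changes.*

*Proof.* The number of sign changes cannot increase in a pointwise limit, so we may assume that the variances are distinct. We use induction on $k$; the case $k=0$ is clear.

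Let $a\varphi(\cdot\mid\mu,S^2)$, with $a\ne0$, be the term of smallest variance. The sum of the other terms equals $\varphi_S*g$, where $g$ is a polynomial of degree at most $r$ plus $k-1$ Gaussian terms. For small $\epsilon$, the function $g+a\epsilon^{-1}\mathbf 1_{[\mu,\mu+\epsilon]}$ has constant sign on $[\mu,\mu+\epsilon]$. It therefore has at most two more sign changes than $g$. Convolve it with $\varphi_S$ and let $\epsilon\to0$. ∎

## Appendix B Proof of the result in Section 2

For the cells of (2.3), write $F(I)=\int_If$ and

$$T_\xi(f)=\sum_I\xi_IF(I).$$

Then $|T_\xi(f)|\le\|f\|_{L^1(B)}$ and $T_\xi(u_{s,\xi})=\eta s^\beta$.

Let $H(f,f')$ be the Euclidean distance between the square roots of the probabilities of the $K+1$ sets given by the cells and $B^c$. Thus $H\le h$. We use the same notation for the empirical distribution $\mathbb P_n$. The method of types (Cover and Thomas, 2006, Theorem 11.2.1), with the inequality $\mathrm{KL}\ge H^2$, gives for every density $f$

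$$\mathbb P_f\{H(\mathbb P_n,f)>x\}\le(n+1)^{K+1}e^{-nx^2}.\tag{B.1}$$

### B.1 A pattern that the prior cannot follow

**Lemma B.1.** *Fix $\delta,c_0>0$ and $L\ge1$. Let $n^{-1/2}\le s\le n^{-c_0}$ and $t>0$. There are signs $\xi$ and parameters $S\le1/\log n$ and $k$, with*

$$k/S^2\ge c_\delta\,s^{-d-2}/\ell_n,$$

*such that the following holds. If $P,P'\in\mathcal S(S,k)$, $f_P\le L$ on $B$, and $H(f_P,f_{P'})\le t$, then*

$$|T_\xi(f_{P'})-T_\xi(f_P)|\le\delta t+2t^2+Cn^{-2}.$$

*The constant $c_\delta>0$ depends only on $\delta$, $L$ and $d$.*

*Proof.* Put $x_I'=F_{P'}(I)-F_P(I)$ and $\Delta_I=\sqrt{F_{P'}(I)}-\sqrt{F_P(I)}$. Then

$$x'_I=2\sqrt{F_P(I)}\,\Delta_I+\Delta_I^2,\qquad F_P(I)\le Ls^d,\qquad\sum_I\Delta_I^2\le t^2.\tag{B.2}$$

*Case $d\ge2$.* Take $S=s(\log n)^3$ and $k=\lceil S^{-d}\rceil$. By Lemma A.2(ii), the admissible pairs $(P,P')$ can be split into $\mathcal N^2$ groups within which the vector $(x'_I)$ varies by at most $Cn^{-2}$ in $\ell^1$. Here $s^d\log\mathcal N\le C(\log n)^{1-2d}\to0$. Choose one pair from each group.

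For each chosen pair, the vector $b_I=2\sqrt{F_P(I)}\Delta_I$ has Euclidean norm at most $2\sqrt{Ls^d}\,t$. If the signs are uniform and independent across pairs of cells, then $\sum_I\xi_Ib_I$ is sub-Gaussian with variance proxy $2\|b\|^2$. The expected maximum of its absolute value over the chosen pairs is at most $Ct\sqrt{s^d\log(2\mathcal N^2)}\le\delta t$. Some $\xi$ achieves this bound, and (B.2) finishes the case.

*Case $d=1$.* Number the cells from left to right and take $\xi_i=(-1)^i$. For a large constant $A$, set $S=As\sqrt{\log n}$ and $k=\lceil K/A\rceil$. Group the cells into windows of $\lceil A\log n\rceil$ consecutive cells, the last possibly shorter. A full window has length between $S\sqrt{\log n}$ and $2S\sqrt{\log n}$.

We approximate $f_{P'}-f_P$ on each window $W$. Let $r=\lceil10\log n\rceil$. By (A.2), the part due to the atoms that are not narrow differs on $W$ from a polynomial of degree less than $r$ by at most

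$$2S^{-1}(\log n)^{r/2}/\sqrt{r!}\le2S^{-1}(e/10)^{5\log n}\le n^{-5}.$$

A narrow atom whose mean is farther than $3S\sqrt{\log n}$ from $W$ gives $W$ probability at most $n^{-9/2}$. Let $k_W$ be the number of heavy narrow atoms of $P$ or $P'$ that are closer. Each atom is counted for at most nine windows, so $\sum_Wk_W\le18k$.

Hence there are functions $g_W$, each a polynomial of degree less than $r$ plus $k_W$ Gaussian terms, with the following property. The numbers $\tilde x_i=\int_{I_i}g_W$, for $I_i\subset W$, satisfy $\sum_i|x'_i-\tilde x_i|\le Cn^{-2}$.

Within a window, $\tilde x_{i+1}-\tilde x_i$ is the integral over $I_i$ of $g_W(\cdot+s)-g_W$. By Lemma A.3, this function has at most $r+4k_W$ sign changes. So the sequence $(\tilde x_i)$ splits, within $W$, into at most $r+4k_W+1$ monotone runs. Over all windows there are at most $CK/A$ runs, with $C$ absolute.

The alternating sum over a monotone run is at most twice the sum of the absolute values of its end terms. Let $E$ be the set of end indices, so that $|E|\le CK/A$. By (B.2) and the Cauchy–Schwarz inequality,

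$$\Big|\sum_i\xi_ix'_i\Big|\le2\sum_{i\in E}|x'_i|+Cn^{-2}\le4\sqrt{Ls|E|}\;t+2t^2+Cn^{-2}.$$

The coefficient of $t$ is at most $C\sqrt{L/A}$, which is below $\delta$ for large $A$. Finally, $k/S^2\ge s^{-3}/(A^3\log n)$. ∎

### B.2 Proof of Theorem 2.1

The next proposition is also used in Appendix C.

**Proposition B.2.** *Consider the conjugate model. Let $P^*$ be either $\delta_{(0,I)}$ or a random mixing measure whose law is bounded by $2\Pi$. Suppose that $f_*=f_{P^*}$ lies between $1/L$ and $L$ on $B$. Given $P^*$, let $\mathbf y$ be iid from $f_*+u_{s,\xi}$, and let $Q_\xi$ be the resulting law of $\mathbf y$.*

*For each $C_0>0$ there is $b>0$ with the following property. Let $1/s$ be the smallest even integer above $b^{-1}(n\ell_n)^{1/(2\beta+d+2)}$, and suppose that $\mathrm{KL}(Q_\xi\|m_n)\le C_0ns^{2\beta}$ for all $\xi$. Then, for some $\xi$,*

$$\mathbb E\,\|\hat f_n-f_*-u_{s,\xi}\|_{L^1(B)}\ge\eta s^\beta/4.$$

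*Proof.* Put $D=20(C_0+1)ns^{2\beta}$ and $t=C_1s^\beta$. Choose $C_1$, independently of $b$, so that $nt^2/9\ge2D$ and $\sqrt L\,\|u_{s,\xi}\|_2\le t/3$. Take $\xi$, $S$ and $k$ from Lemma B.1 with $\delta=\eta/(8C_1)$. Then

$$k/S^2\ge c_\delta\,b^{-(2\beta+d+2)}\,ns^{2\beta}.$$

By (A.1), we can fix $b$ so small that $\Pi(\mathcal S^c)\le e^{-D}/2$. Also $K\log n=o(ns^{2\beta})$. Together with (B.1), this shows that

$$\mathcal A=\{P\notin\mathcal S\}\cup\{H(\mathbb P_n,f_P)>t/3\}$$

has probability at most $e^{-D}$ under the Bayesian model. By Lemma A.1, $\Pi(\mathcal A\mid\mathbf y)\le e^{-D/2}$ with $Q_\xi$-probability at least $9/10$.

With probability tending to one, we also have $P^*\in\mathcal S$ and, by (B.1), $H(\mathbb P_n,f_*+u_{s,\xi})\le t/3$. Moreover, $H(f_*+u_{s,\xi},f_*)\le\sqrt L\,\|u_{s,\xi}\|_2\le t/3$.

So, with probability at least $1/2$, all $P$ outside a set of posterior mass $e^{-D/2}$ satisfy $P\in\mathcal S$ and $H(f_P,f_*)\le t$. For these $P$, Lemma B.1 gives $|T_\xi(f_P)-T_\xi(f_*)|\le\eta s^\beta/4$. Averaging over the posterior,

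$$T_\xi(\hat f_n)-T_\xi(f_*)\le\eta s^\beta/4+2e^{-D/2}\le\eta s^\beta/2.$$

Since $T_\xi(u_{s,\xi})=\eta s^\beta$, the $L^1(B)$ error on this event is at least $\eta s^\beta/2$. ∎

*Proof of Theorem 2.1.* By (2.1), the scale has negative moments of all orders. Hence $\mathbb E\|f_P\|_{C^\beta}<\infty$. As $f_P$ is also positive, there is $L_0$ such that

$$G=\{\|f_P\|_{C^\beta}\le L_0,\ f_P\ge1/L_0\text{ on }B\}$$

has prior probability at least $1/2$. Draw $P^*$ from $\Pi(\cdot\mid G)$, and choose $\eta$ so that $\|u_{s,\xi}\|_{C^\beta}\le1$.

The divergence between the laws of $\mathbf y$ is at most that between the joint laws of the mixing measure and $\mathbf y$. Therefore

$$\mathrm{KL}(Q_\xi\|m_n)\le\log2+n\,\mathbb E\,\mathrm{KL}(f_*+u_{s,\xi}\|f_*)\le\log2+nL_0\|u_{s,\xi}\|_2^2\le C_0ns^{2\beta},$$

with $C_0$ independent of $b$. Proposition B.2 now bounds the risk from below on average over $P^*$, and hence for some realization. The corresponding density lies in $\mathcal H^\beta(L_0+1)$. ∎

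## Appendix C Proofs of the results in Sections 3 and 4

### C.1 Proof of Proposition 3.1

For $b\ge\theta+\sigma$, the $\mathsf{Be}(\alpha,b)$ density is at least $c\,u^\alpha(1-u)^b$, because the Beta function decreases in $b$. The lazy kernel dominates $(1-\rho)\pi_{j+1}$, which gives (3.1).

For the BMSBp, keep only the term $z=0$. The laws $\pi_j$ decrease stochastically, so $\Upsilon_j(v)\le v$. That term is therefore at least $(1-v)^N\mathsf{Be}(\alpha,\beta_{j+1}+N)$, which again gives (3.1). The Dirichlet and Pitman–Yor processes correspond to $\rho=0$ and $\alpha=1-\sigma$. ∎

### C.2 Approximation by finite mixtures

Put $\beta'=\min(\beta,1)$, $a=\beta'/d$ and $\gamma_0=2\beta+2$. For small $s$, set $S^2=as^2\log(1/s)$ in this subsection, and define

$$\mathcal G_s[q](x)=(bs)^d\sum_{z\in bs\mathbb Z^d}q(z)\,\varphi_S(x-z).$$

**Lemma C.1.** *The constant $b>0$ can be chosen so that the following holds. For $\beta\le\gamma\le\gamma_0$ and $\|u\|_{C^\gamma}\le1$, there is a function $\bar u$, depending on $s$, such that:*

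1. $\|\bar u-u\|_\infty\le Cs^{\beta'/3}$;
2. $\|\mathcal G_s[\bar u]-u\|_\infty\le Cs^\gamma$;
3. *$|\bar u|+|\mathcal G_s[\bar u]|\le Cs^{\gamma_0}$ at distance at least $1$ from the support of $u$;*
4. *$\|\mathcal G_s[u]-\varphi_S*u\|_\infty\le Cs^\gamma$, and $\mathcal G_s[1]\le2$.*

*Proof.* Let $\chi$ be a Schwartz function whose Fourier transform $\hat\chi$ is real and even, equals one near the origin, and vanishes outside $[-1,1]^d$. Let $\bar\chi$ have Fourier transform $\hat\chi(t)e^{a\log(1/s)|t|^2/2}$. Put

$$u_s(x)=\int\chi(z)u(x-sz)\,dz,\qquad\bar u(x)=\int\bar\chi(z)u(x-sz)\,dz.$$

Both functions have spectrum in $[-1/s,1/s]^d$, and $\varphi_S*\bar u=u_s$. All moments of $\chi$ of positive order vanish, so $\|u_s-u\|_\infty\le Cs^\gamma$.

Since $|t|^2\le d$ on the support of $\hat\chi$, integration by parts gives, for every $r$,

$$|\bar\chi(z)|\le C_r\,s^{-\beta'/2}\log^r(1/s)\,(1+|z|)^{-r}.$$

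As $\int\bar\chi=1$ and $u$ is $\beta'$-Hölder, this proves (1). It also gives the bound in (3) for $\bar u$, and the same bound holds for $u_s$.

Now let $q$ be bounded with spectrum in $[-1/s,1/s]^d$. Then $q$ is entire, and $|q(z+iz')|\le\|q\|_\infty e^{|z'|_1/s}$ for real $z,z'$. Shift the contour by $-iS^2\omega$. This shows that the Fourier transform of $z\mapsto q(z)\varphi_S(x-z)$ at $\omega$ has modulus at most

$$\|q\|_\infty\exp\{S^2|\omega|_1/s-S^2|\omega|^2/2\}\le\|q\|_\infty e^{-S^2|\omega|^2/4},\qquad|\omega|\ge4\sqrt d/s.$$

For small $b$, Poisson summation then gives

$$\|\mathcal G_s[q]-\varphi_S*q\|_\infty\le\|q\|_\infty\sum_{j\in\mathbb Z^d\setminus\{0\}}s^{\pi^2a|j|^2/b^2}\le C\|q\|_\infty s^{\gamma_0}.$$

Taking $q=\bar u$ proves (2) and the rest of (3). Taking $q=1$ and $q=u_s$ proves (4). ∎

From now on, let $\varrho=4\sqrt{\log n}$ and $\Lambda=[-\varrho,\varrho]^d$. Then $\int_{\Lambda^c}\varphi\le Cn^{-8}$, and $\varphi\ge cn^{-8d}$ on $\Lambda$.

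**Lemma C.2.** *Let $f\in\mathcal F^\beta(L)$ and $n^{-1}\le s\le n^{-c_0}$, with $c_0>0$ fixed. There is a mixture $g=\sum_{i=1}^Mq_i\varphi(\cdot\mid\mu_i,\varsigma_i^2I)$, with $2\le M\le Cs^{-d}$, such that:*

1. *$h(f,g)\le C(s^\beta+n^{-1})$, and $g\ge c\varphi$ on $\Lambda$;*
2. *$|\mu_i|^2\le C\log n$ and $cs^2\log n\le\varsigma_i^2\le2$ for all $i$;*
3. $\sum_i(1+|\mu_i|^2)/\varsigma_i^2\le Cs^{-d-2}/\log n$;
4. *one component is $\mathsf N(0,2I)$, with weight $n^{-2}$.*

*Proof.* Write $f=u\varphi$. We approximate $u$ by a positive combination of Gaussians, at a resolution that becomes coarser in the tails.

Let $(\omega_i)_{i\in\mathbb Z^d}$ be a partition of unity formed by the translates of a smooth nonnegative function supported in $[-1,1]^d$. Let $\tilde\omega_i$ be the translates of a smooth function with values in $[0,1]$, equal to one on $[-2,2]^d$ and supported in $[-3,3]^d$. For $|i|_\infty\le\varrho+1$, put

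$$u_i=\omega_i\,(u-1/L)\ge0,\qquad s_i=s(1+|i|)^2\le\sqrt s.$$

Let $S_i$ and $\bar u_i$ be given by Lemma C.1 at resolution $s_i$. For a small constant $\epsilon>0$, set

$$e_i=\bar u_i\,\mathbf 1_{i+[-2,2]^d}+\epsilon\,\tilde\omega_i.$$

By Lemma C.1(1), $e_i\ge0$. By parts (2)–(4) of that lemma, the last applied to $\tilde\omega_i$ with $\gamma=\gamma_0$,

$$\big|\mathcal G_{s_i}[e_i]-u_i-\epsilon\,\varphi_{S_i}*\tilde\omega_i\big|\le Cs_i^\beta\,\mathbf 1_{i+[-2,2]^d}+Cs^{\beta+1}.$$

Define $u^\circ=1/L-\epsilon\sum_i\varphi_{S_i}*\tilde\omega_i$. It has bounded $C^{2\beta}$ norm, and $u^\circ\ge1/(2L)$ if $\epsilon$ is small. Apply Lemma C.1 with $\gamma=2\beta$ at resolution $\sqrt s$. This approximates $u^\circ$ within $Cs^\beta$ by a lattice sum with positive coefficients. Discard its lattice points outside $[-\varrho-1,\varrho+1]^d$. On $\Lambda$, this changes the sum by less than any power of $s$.

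Let $V$ be this truncated sum plus $\sum_i\mathcal G_{s_i}[e_i]$. Since $\sum_iu_i=u-1/L$ on $\Lambda$, we have

$$0\le V\le C\ \text{ on }\mathbb R^d,\qquad|V(x)-u(x)|\le Cs^\beta(1+|x|)^{2\beta}\ \text{ on }\Lambda.$$

Hence $h^2(f,V\varphi)\le C(s^{2\beta}+n^{-8})$, and $V\ge1/(2L)$ on $\Lambda$. The identity

$$\varphi(x)\varphi_S(x-z)=\varphi_{\sqrt{1+S^2}}(z)\ \varphi\Big(x\ \Big|\ \frac z{1+S^2},\frac{S^2}{1+S^2}I\Big)$$

shows that $V\varphi$ is a finite positive combination of Gaussian densities. Normalize it, and mix it with the component in (4). This gives (1), (2) and (4).

The term $\mathcal G_{s_i}[e_i]$ contributes $O(s_i^{-d})$ components, each with mean $O(1+|i|)$ and variance at least $cs_i^2\log n$. Both $\sum_i(1+|i|)^{-2d}$ and $\sum_i(1+|i|)^{-2d-2}$ converge. So these components satisfy the bound on $M$ and (3). The function $u^\circ$ contributes $O((\varrho/\sqrt s)^d)$ components of variance at least $cs$, which is negligible in both bounds. ∎

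### C.3 The marginal likelihood

Define

$$\Gamma(s)=\begin{cases}s^{-d-2}/\log n&\text{conjugate model, regular weights},\\ s^{-d-2}\log n&\text{conjugate model, Geometric weights},\\ s^{-d}(\log n)^2&\text{model (4.1), regular or Geometric weights}.\end{cases}$$

**Lemma C.3.** *Let $f$ and $s$ be as in Lemma C.2. For every density $f'\le2L\varphi$,*

$$\mathrm{KL}(f'^{\otimes n}\|m_n)\le C\{nh^2(f,f')+ns^{2\beta}+\Gamma(s)\}.$$

*Proof.* Take $g$ from Lemma C.2, and let $\delta=n^{-C_2}$ with $C_2$ large. Let $\mathcal U$ be the event that $P$ has disjoint groups of atoms, one for each $i\le M$, with two properties. The $i$-th group has total weight at least $q_i-2\delta$, and its atoms lie within $\delta$ of $(\mu_i,\varsigma_i^2I)$. By Jensen's inequality,

$$\mathrm{KL}(f'^{\otimes n}\|m_n)\le-\log\Pi(\mathcal U)+n\sup_{P\in\mathcal U}\mathrm{KL}(f'\|f_P).$$

*The divergence.* Near these parameters, the kernel is Lipschitz with constant $n^C$, in both the supremum and the $L^1$ norm. So for large $C_2$, each $P\in\mathcal U$ satisfies $\|f_P-g\|_1\le n^{-2}$ and $f_P\ge g-n^{-8d-1}$. Hence $f_P\ge c\varphi$ on $\Lambda$. By Lemma C.2(4), also $f_P\ge cn^{-2}\varphi$ everywhere.

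Write $\mathrm{KL}(f'\|f_P)$ as the integral of $f'\log(f'/f_P)-f'+f_P$. On $\Lambda$, and wherever $f'\le f_P$, the ratio $f'/f_P$ is bounded. There the integrand is at most $C(\sqrt{f'}-\sqrt{f_P})^2$. Elsewhere it is at most $Cf'\log n$. Therefore

$$\mathrm{KL}(f'\|f_P)\le C\{h^2(f,f')+s^{2\beta}+n^{-2}\}.$$

*Regular weights.* Under a hyperprior, restrict to a set of parameters of positive probability on which (3.1) holds with common constants. Put $q_j'=(1-\delta)q_j+\delta/(M+1)$ for $j\le M$, and let $v_1^*,\dots,v_M^*$ be the length variables of these weights. Then

$$v_j^*\ge\delta/(M+1),\qquad\prod_{j\le M}(1-v_j^*)=\delta/(M+1).$$

If $v_j\in[(1-\delta)v_j^*,v_j^*]$ for all $j\le M$, then $w_j\ge(1-\delta)q_j'\ge q_j-2\delta$. By (3.1), this event has probability at least

$$n^{-CM}\prod_{j\le M}(1-v_j^*)^{CM}\ge n^{-C'M}.$$

So we may use one atom for each group.

*Geometric weights.* With probability at least $M^{-C}$, the common length variable lies in $[1/(2M),1/M]$. Give group $i$ capacity $q_i$, and assign $w_1,w_2,\dots$ in turn to a group with the largest remaining capacity.

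Before step $j$, the remaining capacities sum to $(1-v)^{j-1}$. The weight $w_j$ is at most $1/M$ times this sum, so it fits. After $J=\lceil2M\log(1/\delta)\rceil$ steps, the total unused capacity is at most $\delta$. The assignment depends only on the weights, so it is independent of the atoms.

*The atoms.* In the conjugate model, (2.2) shows that an atom lies within $\delta$ of $(\mu_i,\varsigma_i^2I)$ with probability at least $n^{-C}\exp\{-C(1+|\mu_i|^2)/\varsigma_i^2\}$. For regular weights, Lemma C.2(3) gives $-\log\Pi(\mathcal U)\le C\Gamma(s)$. For Geometric weights, Lemma C.2(2) shows that each of the $J\le Cs^{-d}\log n$ atoms contributes at most $Cs^{-2}$, with the same conclusion.

In model (4.1), the event $\tau\in[s,2s]$ has probability at least $e^{-Cs^{-d}}$. On it, the required values $\varsigma_i^2/\tau^2$ lie between $c$ and $2n^2$. By (2.2), each atom is then correctly placed with probability at least $n^{-C}$. At most $Cs^{-d}\log n$ atoms are needed, so again $-\log\Pi(\mathcal U)\le C\Gamma(s)$. ∎

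### C.4 Proof of Theorem 4.1 and of the upper bounds in Theorem 3.2

Let $f\in\mathcal F^\beta(L)$. In the three cases defining $\Gamma$, take $s$ equal to, respectively,

$$(n\log n)^{-1/(2\beta+d+2)},\qquad(n/\log n)^{-1/(2\beta+d+2)},\qquad n^{-1/(2\beta+d)}.$$

By Lemma C.3, $\mathrm{KL}(f^{\otimes n}\|m_n)$ is at most $Cns^{2\beta}$ in the conjugate model, and at most $Cns^{2\beta}(\log n)^2$ in model (4.1).

For $t\in[s^\beta,2]$, consider $\mathcal S(S,k)$ with

$$k=\lceil nt^2/(\log n)^{3d+2}\rceil,\qquad S=k^{-1/d}/\log n.$$

In the conjugate model, (A.1) gives $\Pi(\mathcal S^c)\le e^{-nt^2}$, because $S^{-2}$ is at least a positive power of $n$. In model (4.1), $\mathbb P(\tau<k^{-1/d})\le Ce^{-ck}$. Given a larger value of $\tau$, Lemma A.2(i) applies with $p\le Ce^{-c(\log n)^2}$ and $p_0\le Ce^{-cn^2}$. So in that model $\Pi(\mathcal S^c)\le Ce^{-ck}$.

By Lemma A.2(ii), the densities from $\mathcal S$ have a $Cn^{-2}$-net in $L^1(\Lambda)$ of size $e^{o(nt^2)}$. For each $g$ in the net, let $A_g=\{x\in\Lambda:f(x)>g(x)\}$. Consider the test that rejects when

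$$\max_g\{F(A_g)-\mathbb P_n(A_g)\}>t/6.$$

By Hoeffding's inequality, it rejects under $f$ with probability at most $e^{-nt^2/36}$.

Suppose $P\in\mathcal S$ and $\|f_P-f\|_1>t$. Then $\int_\Lambda(f-f_P)_+\ge t/2-Cn^{-8}$. For the nearest $g$ in the net, it follows that $F(A_g)-F_P(A_g)\ge t/3$. So the test accepts under $f_P$ with probability at most $e^{-nt^2/18}$.

Under the Bayesian model, the event that $\|f_P-f\|_1>t$ and the test accepts thus has probability at most $\Pi(\mathcal S^c)+e^{-nt^2/18}$. Lemma A.1 now gives

$$\mathbb E_f\,\Pi(\|f_P-f\|_1>t\mid\mathbf y)\le C\,t_0^2/t^2.$$

Here $t_0=s^\beta$ in the conjugate model, and $t_0=s^\beta(\log n)^{(3d+4)/2}$ in model (4.1). Integrating over $t\ge t_0$ yields $R_n(f)\le Ct_0$, uniformly in $f$. ∎

### C.5 Proof of the lower bounds in Theorem 3.2

Take $P^*=\delta_{(0,I)}$, so that $f_*=\varphi$. For small $\eta$, the density $f'=\varphi+u_{s,\xi}$ belongs to $\mathcal F^\beta(L)$, is at most $2\varphi$, and satisfies $h^2(\varphi,f')\le Cs^{2\beta}$.

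Let $s$ be as in Proposition B.2. Apply Lemma C.3 to $\varphi\in\mathcal F^{2\beta}(1)$ at resolution $\sqrt s$. Since $\Gamma(\sqrt s)=o(ns^{2\beta})$, we obtain $\mathrm{KL}(f'^{\otimes n}\|m_n)\le C_0ns^{2\beta}$, with $C_0$ independent of $b$ and $\xi$. Proposition B.2 gives the result. ∎

### C.6 Proof of Theorem 3.3

Put $D_0=n^{(d+2)/(2\beta+d+2)}\log n$. By Lemma C.3, every realization of $f_0$ satisfies $\mathrm{KL}(f_0^{\otimes n}\|m_n)\le CD_0$. Take $S=(D_0\log n)^{-1/(d+2)}$ and $k=\lceil S^{-d}\rceil$. By (A.1) and Lemma A.1,

$$\mathbb E_{f_0}\Pi(\mathcal S^c\mid\mathbf y)\le C/\log n.$$

It remains to show that $f_0$ is far from every density from $\mathcal S$.

Let $l$ be the smallest integer with $s=2^{-l}\le S/(\log n)^3$, and put $K=s^{-d}$. By Lemma A.2(ii), the densities from $\mathcal S$ have a $Cn^{-2}$-net in $L^1(B)$ of size $e^{o(K)}$. Fix an element $g$ of this net, and condition on all levels of (3.2) except level $l$.

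For one cell $I$ from each of the $K/2$ pairs, write

$$\int_I(f_0-g)=b_I+\xi_I^{(l)}\,\eta\,l^{-2}s^{\beta+d}.$$

The numbers $b_I$ are now fixed and the signs are independent. Each of these integrals has modulus at least $\eta l^{-2}s^{\beta+d}$ with probability at least $1/2$. By Hoeffding's inequality, at least $K/8$ of them do, except with probability $e^{-K/16}$. In that case $\|f_0-g\|_{L^1(B)}\ge\eta l^{-2}s^\beta/8$.

Take a union bound over the net. Since $K$ grows as a power of $n$, the Borel–Cantelli lemma applies. Almost surely, for all large $n$,

$$\inf_{P\in\mathcal S}\|f_P-f_0\|_1\ge\eta\,l^{-2}s^\beta/9>n^{-\beta/(2\beta+d+2)}(\log n)^{-C}.\qquad∎$$
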